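\documentclass[a4paper,12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Meas}{\mathcal M(\R^d)}
\newcommand{\half}{\mathcal H}
\newcommand{\Da}{D_\alpha(\mu)}
\newcommand{\Ua}{U_\alpha(\mu)}
\newcommand{\med}{D^*(\mu)}
\newcommand{\compl}{^{\mathsf c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\conv}{conv}

\title[The ray basis theorem by a single limit]{The ray basis theorem for general measures: A proof by a single limit}
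\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The general inverse ray basis theorem of Laketa and Nagy concerns the region where the halfspace depth of a finite Borel measure is at least $\alpha$. It covers the complement of the interior of that region by touching halfspaces whose interiors have mass at most $\alpha$, and it allows the face of contact to be prescribed. We deduce the whole theorem from a statement about one line segment. That statement is proved in a paragraph, from the definition of the depth, one convergent sequence of unit vectors, and Fatou's lemma. Neither minimizing halfspaces nor a separation theorem is used, and the dimension of the region plays no role. The method also applies to strict level sets, and yields covering medians without Gr\"unbaum's inequality.
\end{abstract}

\maketitle

\section{Introduction: Covering by halfspaces of small mass}

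A point is central for a distribution on the line if every halfline that contains it carries substantial mass. Tukey \cite{Tukey} transferred this idea to multivariate data, and since the work of Donoho and Gasko \cite{DG} it has been a standard source of multivariate medians and quantiles. The resulting depth is an infimum over halfspaces, so much of its theory rests on finding halfspaces that witness its value.

Let $\Meas$ be the set of finite Borel measures on $\R^d$, and let $\half$ be the set of closed halfspaces
\[
H_{x,u}=\{z\in\R^d\colon \ip{z-x}{u}\ge 0\},\qquad x\in\R^d,\ u\in\Sph .
\]
Put $\half(x)=\{H_{x,u}\colon u\in\Sph\}$. The \emph{halfspace depth} of $x$ and the \emph{depth region} of level $\alpha\in\R$ are
\[
D(x;\mu)=\inf_{H\in\half(x)}\mu(H),\qquad \Da=\{x\in\R^d\colon D(x;\mu)\ge\alpha\}.
\]
The supremum of the depth is denoted by $\alpha^*(\mu)$, and the region of that level is the \emph{median set} $\med$.

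Suppose that the \emph{minimizing halfspaces} at a point $y$ cover the space, that is,
\begin{equation}\label{covering}
\R^d=\bigcup\{H\in\half(y)\colon \mu(H)=D(y;\mu)\}.
\end{equation}
Then no point is deeper than $y$. The inverse ray basis theorem is the converse. For measures with regular densities it is due to Donoho and Gasko \cite{DG} and Rousseeuw and Ruts \cite[Proposition~12]{RR}. For convex bodies see Gr\"unbaum \cite{Grunbaum} and the discussion in \cite{PTW}, which sketches the classical argument of shifting the median. Laketa and Nagy \cite[Theorem~5]{LN} extended the theorem to all finite measures and all depth regions, with control over the face at which a covering halfspace touches the region. Later applications \cite{LN2,PLN} quote the result from \cite{LN}, and we know of no other proof in that generality.

The proof in \cite{LN} takes limits of halfspaces in three stages. The first produces a generalized minimizing halfspace at any point (Lemma~1 there). The second covers the boundary of the region (Lemma~3). The third approaches a face along a segment (Lemma~4), and distinguishes regions with empty interior, exterior points and boundary points. A separation theorem provides the visible faces (Lemma~17).

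Our aim is to show that one limit suffices. Two ideas are taken from \cite{LN}: approaching the region along a segment, and applying Fatou's lemma to a convergent sequence of halfspaces. What we change is the sequence. We move the $n$-th point of the segment, by less than $n^{-2}$, to a point outside the region. This is possible even when the segment is a single boundary point, runs along the boundary, or lies in a region of lower dimension, so these cases need not be told apart. At the perturbed point, the definition of the depth gives a \emph{closed} halfspace that misses the region. That one property makes the limit touch the region and contain the segment, and the first two stages are no longer needed.

Section~\ref{section:main} presents the resulting pointwise theorem and then the theorem of Laketa and Nagy. Section~\ref{section:applications} contains two further applications of the method. All proofs are in the Appendix. The complete proof of the general theorem consists of Sections~\ref{proof:point} and~\ref{proof:general}, and uses no result of \cite{LN}.

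\subsection{Preliminaries and notation}

We use $\intr$, $\cl$, $\bd$, $\relint$ and $\conv$ for interior, closure, boundary, relative interior and convex hull, and $A\compl$ for $\R^d\setminus A$. The closed segment from $y$ to $x$ is $L[y,x]$, with $L[y,y]=\{y\}$. A \emph{face} of a convex set $A$ is a convex, possibly empty, set $F\subseteq A$ that contains both endpoints of every segment in $A$ whose midpoint it contains.

\smallskip\noindent\textbf{Depth regions.}
If $x\in H_{w,u}$, then $H_{x,u}\subseteq H_{w,u}$. Hence $D(x;\mu)\le\mu(H)$ whenever $x\in H\in\half$, and
\begin{equation}\label{definition}
x\notin\Da\ \Longrightarrow\ \text{some $H\in\half(x)$ has $\mu(H)<\alpha$ and $H\cap\Da=\emptyset$.}
\end{equation}
A closed halfspace of mass below $\alpha$ can be slightly enlarged to an open one of mass below $\alpha$. So $\Da\compl$ is a union of open halfspaces, and $\Da$ is closed and convex. For $\alpha>0$ it is compact, since it lies in every closed ball whose complement has mass below $\alpha$. For $\alpha\le0$ it is $\R^d$. In the statements about medians we also use the standard fact that $\alpha^*(\mu)>0$ and $\med\ne\emptyset$ for $\mu\neq0$; see \cite{RR}.

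\smallskip\noindent\textbf{Touching halfspaces.}
A halfspace $H\in\half$ \emph{touches} a non-empty convex set $A$ if it meets $\cl(A)$ while $\intr(H)$ misses $A$. These halfspaces form the set $\half(A)$, and by convention $\half(\emptyset)=\half$. Those with $F\subseteq\bd(H)$ form the set $\half(A,F)$. An open set that meets $H$ also meets $\intr(H)$, so
\begin{equation}\label{open}
\intr(H)\cap A=\emptyset\quad\Longrightarrow\quad H\cap\intr(A)=\emptyset .
\end{equation}

\smallskip\noindent\textbf{Local regularity.}
As in \cite{LN}, $\mu$ is \emph{smooth at} $A$ if $\mu(\bd(H))=0$ for all $H\in\half(A)$. It has \emph{contiguous support at} $A$ if $\mu(H')<\mu(H)$ whenever $H'\in\half(A)$, $H'\subsetneq H\in\half$ and $\bd(H)$ meets $\intr(A)$.

\section{The ray basis theorem: From segments to faces}\label{section:main}

Fix a point $y$ of a depth region. By \eqref{open}, a halfspace that touches the region at $y$ can contain $x$ only if the segment from $y$ to $x$ avoids the interior of the region. Our key statement says that this condition is also sufficient, even with a bound on the mass.

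\begin{theorem}[\textbf{Pointwise form}]\label{theorem:point}
Let $\mu\in\Meas$, $\alpha\in\R$, $y\in\Da$ and $x\in\R^d$. If $L[y,x]$ does not meet $\intr(\Da)$, then some $H\in\half(y)$ satisfies
\[
x\in H,\qquad \intr(H)\cap\Da=\emptyset,\qquad \mu(\intr(H))\le\alpha .
\]
\end{theorem}

The idea is to magnify the region around $y=0$. No dilate $n\Da$ has $x$ in its interior, so $x$ is a limit of points $x_n\notin n\Da$. The halfspaces given by \eqref{definition} at the points $x_n/n$ then accumulate at the required one. Sequences of this kind are familiar from the theory of tangent cones \cite[Chapter~6]{RW}. A related local result, for a depth built from translates of a convex body, is the normal cone formula of Molchanov and Nagy \cite[Section~4.2]{MN}.

To state the general theorem we need the visible faces of \cite{LN}.

\begin{definition}
Let $A$ be convex and $x\notin\intr(A)$. If $x\notin\cl(A)$, then $\mathfrak F(x,A)$ consists of the faces $F$ of $\cl(A)$ for which $\relint(\conv(F\cup\{x\}))$ misses $\cl(A)$. If $x\in\bd(A)$, it consists of the faces $F$ of $\cl(A)$ with $x\in\relint(F)$.
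\end{definition}

A halfspace that touches a convex set at a relatively interior point of a face touches it along the whole face. So it remains only to choose $y$ in Theorem~\ref{theorem:point}.

\begin{theorem}[\textbf{General inverse ray basis theorem}, {\cite[Theorem~5]{LN}}]\label{theorem:general}
Let $\mu\in\Meas$ and $\alpha\in\R$. Every $x\notin\intr(\Da)$ lies, for each $F\in\mathfrak F(x,\Da)$, in a halfspace $H(x,F)\in\half(\Da,F)$ with $\mu(\intr(H(x,F)))\le\alpha$. Moreover,
\begin{equation}\label{union}
\intr(\Da)\compl=\bigcup\{H\in\half(\Da)\colon\mu(\intr(H))\le\alpha\}.
\end{equation}
In \ref{i} and \ref{iii} below, suppose that some halfspace has mass at least $\alpha$. In \ref{ii} and \ref{iii}, suppose that $\alpha\ne0$.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{i} If $\mu$ is smooth at $\Da$, one can take $\mu(H(x,F))=\alpha$, and
\[
\intr(\Da)\compl=\bigcup\{H\in\half(\Da)\colon\mu(H)=\alpha\}.
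\]
\item\label{ii} If $\mu$ has contiguous support at $\Da$, then
\[
\intr(\Da)\compl=\bigcup\{H\in\half\colon\mu(\intr(H))\le\alpha\}.
\]
\item\label{iii} If $\mu$ has both properties at $\Da$, then
\[
\intr(\Da)\compl=\bigcup\{H\in\half\colon\mu(H)=\alpha\}.
\]
\end{enumerate}
\end{theorem}

The two provisos are not written in \cite{LN}. Both hold for $0<\alpha\le\alpha^*(\mu)$, and they only remove degenerate levels at which the formulas fail.

\begin{example}
If no halfspace has mass at least $\alpha$, then $\Da=\emptyset$, and the formulas in \ref{i} and \ref{iii} read $\R^d=\emptyset$. This happens for a standard Gaussian measure and $\alpha\ge1$. At $\alpha=0$ the region is $\R^d$. The definition of contiguous support in \cite{LN} is given for proper subsets of $\R^d$, and so does not apply. If it is regarded as vacuous there, then \ref{ii} and \ref{iii} fail for every measure with bounded support.
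\end{example}

When a region has empty interior, every segment satisfies the hypothesis of Theorem~\ref{theorem:point}. This gives the version of the theorem for the median \cite[Corollary~8]{LN}.

\begin{corollary}\label{corollary:median}
Let $\mu\ne0$ be smooth at $\med$ and have contiguous support at $\med$. Then \eqref{covering} holds for every $y\in\med$.
\end{corollary}

\section{Applications: Strict level sets and covering medians}\label{section:applications}

The proof of Theorem~\ref{theorem:point} still works when the base point $y$ varies with $n$. This gives short proofs of the other two covering theorems of \cite{LN}. Neither is needed for Theorem~\ref{theorem:general}.

\subsection{Strict level sets}

The convex set $\Ua=\{x\colon D(x;\mu)>\alpha\}$ need not be closed, so we approach its boundary from both sides.

\begin{theorem}[{\cite[Theorem~6]{LN}}]\label{theorem:strict}
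Let $\mu\in\Meas$ and $\alpha\in\R$. Every $x\notin\intr(\Ua)$ lies, for each $F\in\mathfrak F(x,\Ua)$, in some $H\in\half(\Ua,F)$ with $\mu(\intr(H))\le\alpha$. Moreover,
\[
\intr(\Ua)\compl=\bigcup\{H\in\half\colon\mu(\intr(H))\le\alpha\},
\]
and $\Ua$ is open if $\mu$ is smooth at $\Ua$.
\end{theorem}

\subsection{Covering medians}

Put $\gamma^*(\mu)=\inf\{\alpha>0\colon\intr(\Da)=\emptyset\}$, so that $\gamma^*(\mu)\le\alpha^*(\mu)$.

\begin{theorem}[{\cite[Theorem~11]{LN}}]\label{theorem:covering}
Every $\mu\in\Meas$ has a median $y\in\med$ with
\[
\R^d=\bigcup\{H\in\half(y)\colon\mu(\intr(H))\le\gamma^*(\mu)\}.
\]
\end{theorem}

In \cite{LN}, a full-dimensional median set is cut infinitely often through barycentres, and Gr\"unbaum's inequality controls the remaining volume. We instead add a small Gaussian measure to $\mu$, which leaves the median set without interior. Gaussian regularization is an old device in this subject; compare the lower bound on the maximal depth in \cite{DG}.

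\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{theorem:point}}\label{proof:point}

Translate so that $y=0$. For each $n\ge1$ the point $x/n$ is not interior to $\Da$, so there is $x_n$ with $\|x_n-x\|<1/n$ and $x_n/n\notin\Da$. By \eqref{definition}, some $H_n=H_{x_n/n,\,u_n}$ has mass below $\alpha$ and misses $\Da$. In particular $0\notin H_n$, that is, $\ip{x_n}{u_n}>0$. Pass to a subsequence along which $u_n\to u\in\Sph$, and put $H=H_{0,u}$. Then $\ip{x}{u}\ge0$, so $x\in H$. If $z\in\intr(H)$, then
\[
\ip{z-x_n/n}{u_n}\to\ip{z}{u}>0,
\]
so $z$ lies in all but finitely many $H_n$. Hence $\intr(H)$ misses $\Da$, and Fatou's lemma gives $\mu(\intr(H))\le\liminf_n\mu(H_n)\le\alpha$. \qed

\subsection{Proof of Theorem~\ref{theorem:general}}\label{proof:general}

Write $K=\Da$. If $K=\emptyset$, every halfspace touches $K$, and \eqref{definition} gives both the first claim and \eqref{union}. So let $K\ne\emptyset$.

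If $x\in K$ or $F=\emptyset$, let $y$ be the point of $K$ nearest to $x$. Then $L[y,x]$ misses $\intr(K)$. Otherwise take any $y\in\relint(F)$. The open set $\intr(K)$ misses $\relint(\conv(F\cup\{x\}))$, hence also its closure, which contains $L[y,x]$. With either choice, $y\in\relint(F)$ unless $F$ is empty.

Theorem~\ref{theorem:point} now gives $H_{y,u}\in\half(K)$ that contains $x$ and has $\mu(\intr(H_{y,u}))\le\alpha$. The affine function $\ip{\cdot-y}{u}$ is non-positive on $F$. If $F\ne\emptyset$, it vanishes at $y\in\relint(F)$, and therefore on all of $F$. Thus $H(x,F)=H_{y,u}$ is as required. The nearest point is a valid choice of $y$ for every $x\notin\intr(K)$, which proves ``$\subseteq$'' in \eqref{union}. The reverse inclusion is \eqref{open}.

\smallskip\noindent\textbf{Part~\ref{i}.}
If $K\ne\emptyset$, each $H$ in the union \eqref{union} contains a point of $K$ and has a null boundary. So $\alpha\le\mu(H)=\mu(\intr(H))\le\alpha$, and both claims follow.

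If $K=\emptyset$, all hyperplanes are null, and we only need a halfspace of mass $\alpha$ that contains $x$. For $\alpha<\mu(\R^d)$, take $H_{x,u}$ of mass below $\alpha$. The continuous function $t\mapsto\mu(H_{x-tu,u})$ tends to $\mu(\R^d)$ as $t\to\infty$, so it equals $\alpha$ at some $t>0$. Otherwise the proviso gives a halfspace of mass $\alpha=\mu(\R^d)$, and we enlarge it to contain $x$.

\smallskip\noindent\textbf{Part~\ref{ii}.}
By \eqref{union}, it suffices to show that a halfspace $H$ with $\mu(\intr(H))\le\alpha$ misses $\intr(K)$. Here necessarily $\alpha>0$, so $K$ is compact. Suppose that $H$ meets $\intr(K)$, and pick $z\in\intr(H)\cap\intr(K)$. Let $u$ be the inner normal of $H$, and let $w$ maximize $\ip{\cdot}{u}$ on $K$. Then $H_{w,u}$ touches $K$, and $H_{w,u}\subsetneq H_{z,u}\subseteq\intr(H)$. Contiguity gives the contradiction
\[
\alpha\le\mu(H_{w,u})<\mu(H_{z,u})\le\mu(\intr(H))\le\alpha .
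\]

\smallskip\noindent\textbf{Part~\ref{iii}.}
The inclusion ``$\subseteq$'' follows from \ref{i}, and ``$\supseteq$'' from \ref{ii}. \qed

\subsection{A moving base point}

For the remaining proofs we record the limit of Section~\ref{proof:point} in a more flexible form. The index $n$ may run through any infinite set of positive integers.

\begin{lemma}\label{lemma:moving}
If $H_n\in\half(p_n)$ and $p_n\to y$, then some $H\in\half(y)$ satisfies $\mu(\intr(H))\le\limsup_n\mu(H_n)$. If there are points $q_n\notin H_n$ with $n(p_n-q_n)\to x-y$, then $H$ can be taken to contain $x$.
\end{lemma}

\begin{proof}
Write $H_n=H_{p_n,u_n}$, pass to a subsequence with $u_n\to u$, and put $H=H_{y,u}$. Each point of $\intr(H)$ lies in all but finitely many $H_n$, so Fatou's lemma applies. The inequalities $\ip{n(p_n-q_n)}{u_n}>0$ give $\ip{x-y}{u}\ge0$.
\end{proof}

\subsection{Proof of Corollary~\ref{corollary:median}}

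Let $y\in\med$. Lemma~\ref{lemma:moving} with $p_n=y$ gives $H\in\half(y)$ with $\mu(\intr(H))\le\alpha^*(\mu)$. By part~\ref{ii} of Theorem~\ref{theorem:general}, $y\notin\intr(\med)$. Thus $\intr(\med)=\emptyset$, and Theorem~\ref{theorem:point} places every $x\in\R^d$ in some $H\in\half(y)$ that touches $\med$ and has $\mu(\intr(H))\le\alpha^*(\mu)$. Smoothness gives $D(y;\mu)\le\mu(H)\le\alpha^*(\mu)=D(y;\mu)$. \qed

\subsection{Proof of Theorem~\ref{theorem:strict}}

Write $U=\Ua$. Each point of an open halfspace lies in a closed halfspace contained in it. So $\mu(\intr(H))\le\alpha$ implies $\intr(H)\cap U=\emptyset$, and \eqref{open} gives ``$\supseteq$'' in the displayed identity. If $U=\emptyset$, the remaining claims follow from Lemma~\ref{lemma:moving} with $p_n=x$.

Otherwise choose $y\in\cl(U)$ as in Section~\ref{proof:general}, with $\cl(U)$ in place of $K$, so that $L[y,x]$ misses $\intr(U)$. Take $q_n\in U$ within $n^{-2}$ of $y$, and $p_n\notin U$ within $n^{-2}$ of $y+(x-y)/n$. Since $D(p_n;\mu)\le\alpha<D(q_n;\mu)$, some $H_n\in\half(p_n)$ has
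\[
\mu(H_n)<\min\{D(q_n;\mu),\ \alpha+1/n\}.
\]
Then $q_n\notin H_n$, and Lemma~\ref{lemma:moving} gives $H\in\half(y)$ with $x\in H$ and $\mu(\intr(H))\le\alpha$. This halfspace touches $U$. The inclusion $F\subseteq\bd(H)$ and ``$\subseteq$'' in the identity follow as in Section~\ref{proof:general}. If $\mu$ is smooth at $U$, then $D(x;\mu)\le\mu(H)\le\alpha$. So no $x\notin\intr(U)$ belongs to $U$, and $U$ is open. \qed

\subsection{Proof of Theorem~\ref{theorem:covering}}

We may assume that $\mu\ne0$. Let $\nu$ be the standard Gaussian measure, $\mu_n=\mu+\nu/n$ and $M_n=D^*(\mu_n)$. Then
\begin{equation}\label{sandwich}
D(\cdot;\mu)\le D(\cdot;\mu_n)\le D(\cdot;\mu)+1/n .
\end{equation}
The set $M_n$ has empty interior. Indeed, suppose that it contains the closed ball with centre $z$ and radius $r>0$. For every $u\in\Sph$, the slab $H_{z,u}\setminus H_{z+ru,u}$ contains the open ball with centre $z+ru/2$ and radius $r/2$. Its $\nu$-mass is therefore at least some $c>0$ independent of $u$. As $z+ru\in M_n$, we get $D(z;\mu_n)\ge\alpha^*(\mu_n)+c/n$, which is impossible.

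Pick $q_n\in M_n$. By \eqref{sandwich}, $D(q_n;\mu)\ge\alpha^*(\mu)-1/n$. Regions of positive level are compact, so along a subsequence $q_n\to y\in\med$.

Now let $x\in\R^d$, and write $\gamma=\gamma^*(\mu)$. The closed sets $M_n$ and $D_{\gamma+1/n}(\mu)$ have empty interiors, and hence so does their union. Take $p_n$ outside that union and within $n^{-2}$ of $q_n+(x-y)/n$. Then $D(p_n;\mu_n)<D(q_n;\mu_n)$, and $D(p_n;\mu_n)<\gamma+2/n$ by \eqref{sandwich}. So some $H_n\in\half(p_n)$ has $\mu_n$-mass below both bounds. It follows that $q_n\notin H_n$ and $\mu(H_n)<\gamma+2/n$. Lemma~\ref{lemma:moving} gives $H\in\half(y)$ with $x\in H$ and $\mu(\intr(H))\le\gamma$. \qed

\begin{thebibliography}{99}

\bibitem{DG}
D.~L. Donoho and M.~Gasko.
Breakdown properties of location estimates based on halfspace depth and projected outlyingness.
\emph{Ann. Statist.} 20 (1992), 1803--1827.

\bibitem{Grunbaum}
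B.~Gr\"unbaum.
Measures of symmetry for convex sets.
In \emph{Proc. Sympos. Pure Math.}, Vol.~VII, Amer. Math. Soc., 1963, 233--270.

\bibitem{LN}
P.~Laketa and S.~Nagy.
Halfspace depth for general measures: The ray basis theorem and its consequences.
arXiv:2106.00616, 2021. Results are numbered as in this version.

\bibitem{LN2}
P.~Laketa and S.~Nagy.
Partial reconstruction of measures from halfspace depth.
arXiv:2208.03959, 2022.

\bibitem{MN}
I.~Molchanov and S.~Nagy.
Depth based on translates of a convex body: geometry, floating bodies, and empirical theory.
arXiv:2610.26108, 2026.

\bibitem{PTW}
Z.~Pat\'akov\'a, M.~Tancer and U.~Wagner.
Barycentric cuts through a convex body.
arXiv:2003.13536, 2020.

\bibitem{PLN}
D.~Pokorn\'y, P.~Laketa and S.~Nagy.
Another look at halfspace depth: Flag halfspaces with applications.
arXiv:2209.11445, 2022.

\bibitem{RW}
R.~T. Rockafellar and R.~J.-B. Wets.
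\emph{Variational Analysis}.
Springer, 1998.

\bibitem{RR}
P.~J. Rousseeuw and I.~Ruts.
The depth function of a population distribution.
\emph{Metrika} 49 (1999), 213--244.

\bibitem{Tukey}
J.~W. Tukey.
Mathematics and the picturing of data.
In \emph{Proceedings of the International Congress of Mathematicians (Vancouver, 1974)}, Vol.~2, 1975, 523--531.

\end{thebibliography}

\end{document}
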